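\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Ks}{K^{\rm soft}}
\newcommand{\pone}{p_{(1)}^{\rm soft}}
\newcommand{\ptwo}{p_{(2)}^{\rm soft}}
\newcommand{\half}{\tfrac12}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The two largest eigenvalues at the soft edge]{A direct proof of the Painlev\'e II formula for the two largest eigenvalues at the soft edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witte, Bornemann and Forrester expressed the joint density of the two largest eigenvalues at the soft edge of unitary ensembles through a Painlev\'e II transcendent with parameter $3/2$ and a solution of its Lax pair. They reached their formula as the limit of a hard edge result. Here it is proved directly from the Airy kernel. One step of Gaussian elimination on the resolvent, made at the endpoint of the interval, gives the Hamilton equations, the Lax pair and the density. The boundary conditions at infinity are also proved, including a factor that is needed for them to hold uniformly, and they are shown to be equivalent to an initial condition at the origin.
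\end{abstract}

\maketitle

\section{Introduction}

After centring and scaling, the largest eigenvalues of a large matrix from the Gaussian unitary ensemble converge to the determinantal point process with kernel
\begin{equation}\label{airy}
 \Ks(x,y)=\frac{\Ai(x)\Ai'(y)-\Ai'(x)\Ai(y)}{x-y}=\int_0^\infty \Ai(x+u)\Ai(y+u)\,\dd u .
\end{equation}
This is the soft edge limit. We write $\rho(s)=\Ks(s,s)$ for its one-point density. The largest eigenvalue has distribution function $F(s)=\det(1-\Ks)_{L^2(s,\infty)}$ and density $\pone=F'$. Tracy and Widom \cite{TW} showed that $(\log F)''=-w^2$, where
\begin{equation}\label{HM}
 w''=sw+2w^3,\qquad w(s)\sim\Ai(s)\quad(s\to\infty).
\end{equation}
Hastings and McLeod \cite{HM} had proved that \eqref{HM} has exactly one solution, and that this solution is positive on $\R$.

The joint density of the largest eigenvalue $x_1$ and the second largest eigenvalue $x_2$ is the Fredholm minor
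\begin{equation}\label{minor}
 \ptwo(x_1,x_2)=\sum_{j=0}^\infty\frac{(-1)^j}{j!}\int_{(x_2,\infty)^j}
 \det\big[\Ks(x_i,x_l)\big]_{i,l=1}^{j+2}\,\dd x_3\cdots\dd x_{j+2}.
\end{equation}
We take this series as the definition of $\ptwo$ for all real $x_1,x_2$. The main result of Witte, Bornemann and Forrester \cite[Propositions 9 and 10]{WBF} is the evaluation
\begin{equation}\label{main}
 \ptwo(s+\lambda,s)=\frac1{4\pi}\,\pone(s)\,E(s)\,
 \big(U\partial_xV-V\partial_xU\big)(2^{1/3}\lambda;-2^{1/3}s),
\end{equation}
where, for $s>0$,
\begin{equation}\label{E}
 E(s)=s^{-5/2}e^{-\frac43s^{3/2}}
 \exp\int_{2^{1/3}s}^\infty\Big\{\Big(2q+\frac4p\Big)(-u)-\sqrt{2u}-\frac5{2u}\Big\}\dd u .
\end{equation}
Here $(q,p)$ is a particular solution of the Painlev\'e II Hamiltonian system \eqref{ham}, and $(U,V)(x;t)$ is a solution of its Lax pair \eqref{laxx}, \eqref{laxt}, specified by boundary conditions at infinity. The derivation in \cite{WBF} starts from a hard edge formula, itself obtained in \cite{FW07} as a limit of the Laguerre ensemble. It then degenerates Painlev\'e III$'$ and its linear system to Painlev\'e II, and finds the constant by matching asymptotics.

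Several other approaches have since been given. Perret and Schehr \cite{PS} found a different formula for the spacing density by a formal double scaling limit of orthogonal polynomials. Nishigaki \cite{Ni} applied the Tracy--Widom method to the kernel conditioned on one eigenvalue, and characterised \eqref{minor} by a larger system of differential equations. Wu, Xu and Zhao \cite{WXZ} analysed by steepest descent a family of ensembles that includes conditioning on the largest eigenvalue. Liu \cite{Liu} expressed the laws of the leading eigenvalues through the Airy resolvent and the Schr\"odinger equation with potential $s+2w^2$. Closest to the present note is the work of Claeys, Glesner, Ruzza and Tarricone \cite{CGRT}, who showed by Riemann--Hilbert methods that fixing points of the Airy process acts on such Schr\"odinger equations by Darboux transformations.

Our aim is a short proof of \eqref{main} itself. We use the transformation of \cite{Ni,CGRT} with a single fixed point, placed at the endpoint $s$ of the interval. The simplification is that one differentiation, \eqref{key} below, then yields the spectral equation of the Lax pair, the Painlev\'e parameter and the normalisation of $(U,V)$. No scaling limit, Riemann--Hilbert problem or B\"acklund theory is needed. Beyond standard facts on Airy functions and Fredholm determinants, we quote only the positivity of $w$, which allows us to divide by it.

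Section~\ref{S:res} derives the resolvent identities that we need. In Section~\ref{S:PII} we obtain the transcendent, the Lax pair and then \eqref{main} for all real $s$ and $\lambda$ (Proposition~\ref{P:main}). The boundary conditions are proved in Section~\ref{S:bc}. The statement in \cite{WBF} has to be amended in two respects, the order of the arguments of $\ptwo$ and the range of validity of the boundary conditions; see Remarks~\ref{R:order} and~\ref{R:theta}. The Appendix confirms that our transcendent is the one in \cite{WBF}.

\section{The resolvent of the Airy kernel}\label{S:res}

\subsection{The Fredholm minor}
We measure positions from $s$, and a prime denotes $\partial_s$ at fixed $\lambda,\mu$. Put
\[
 a(\lambda)=\Ai(s+\lambda),\qquad K(\lambda,\mu)=\Ks(s+\lambda,s+\mu),
\]
and regard $K$ as a trace class operator on $L^2(0,\infty)$. Let $\Lambda$ be multiplication by $\lambda$, and let $f_1\otimes f_2$ be the operator with kernel $f_1(\lambda)f_2(\mu)$. The two forms of \eqref{airy} say that
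\begin{equation}\label{rank}
 [\Lambda,K]=a\otimes a'-a'\otimes a,\qquad K'=-a\otimes a .
\end{equation}

On $L^2(\R)$ the kernel $\Ks$ is an orthogonal projection, so $0\leq K\leq1$. An eigenfunction with eigenvalue $1$, extended by zero, would be fixed by the projection. It would then be entire and vanish on a half-line, which is impossible. Hence $G=(1-K)^{-1}$ exists and is positive. Define
\begin{equation}\label{defs}
\begin{aligned}
 \varphi(\lambda)&=a(\lambda)+\langle K(\lambda,\cdot),Ga\rangle, & w&=\varphi(0),\\
 L(\lambda,\mu)&=K(\lambda,\mu)+\langle K(\lambda,\cdot),GK(\cdot,\mu)\rangle,\qquad & R&=L(0,0)\geq\rho(s)>0 .
\end{aligned}
\end{equation}
On $(0,\infty)$ we have $\varphi=Ga$, and $L$ is the kernel of $G-1$. We shall see that this $w$ solves \eqref{HM}.

The functions $\varphi$ and $L$ are smooth in $s$ and entire in $\lambda,\mu$. Together with their derivatives, they decay faster than exponentially as $\lambda$ or $\mu\to+\infty$. This justifies the operations below, and shows that identities need only be checked for $\lambda,\mu>0$.

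The first lemma is the classical formula for J\'anossy densities; see \cite{BS} and \cite[Section 2]{Ni}.

\begin{lemma}\label{L:minor}
We have $\pone=FR$ and
\begin{equation}\label{schur}
 \ptwo(s+\lambda,s)=\pone(s)\Big(L(\lambda,\lambda)-\frac{L(\lambda,0)^2}{R}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{schur} vanish at $\lambda=0$. Otherwise let $(\lambda_1,\lambda_2)=(\lambda,0)$. The matrix $M=[K(\lambda_i,\lambda_l)]$ is invertible, because by \eqref{airy} it is the Gram matrix of independent functions. Let $Bf$ be the vector with entries $\langle K(\lambda_i,\cdot),f\rangle$. Taking the Schur complement of $M$ in each term turns \eqref{minor} into
\[
 \det M\,\det(1-K+B^*M^{-1}B)=F\det(M+BGB^*)=F\det[L(\lambda_i,\lambda_l)] .
\]
Termwise differentiation shows that $F'$ is the same series with the single fixed point $\lambda_1=0$. Hence $F'=FR$, and \eqref{schur} follows.
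\end{proof}

\subsection{Differential identities}
The next lemma is in substance the calculation of Tracy and Widom \cite{TW}. Write $D=\partial_\lambda-\partial_s$.

\begin{lemma}\label{L:TW}
We have $w''=sw+2w^3$ and
\begin{align}
 L'(\lambda,\mu)&=-\varphi(\lambda)\varphi(\mu),\label{La}\\
 (\lambda-\mu)L(\lambda,\mu)&=\varphi(\lambda)\varphi'(\mu)-\varphi'(\lambda)\varphi(\mu),\label{Lb}\\
 D\varphi(\lambda)&=wL(\lambda,0).\label{Lc}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{rank}, $G'=GK'G=-\varphi\otimes\varphi$, which is \eqref{La}. It follows that $Ga'=\varphi'+\beta\varphi$ with $\beta=\langle\varphi,a\rangle$. Therefore
\[
 [\Lambda,G]=G[\Lambda,K]G=\varphi\otimes\varphi'-\varphi'\otimes\varphi ,
\]
which is \eqref{Lb}. Next apply $D$ to $\varphi=a+K\varphi$. Since $Da=0$ and $DK(\lambda,\mu)=-\partial_\mu K(\lambda,\mu)$, integration by parts gives $D\varphi=wK(\cdot,0)+KD\varphi$. This is \eqref{Lc}.

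Finally we compute $Ga''$ in two ways, by differentiating $Ga'=\varphi'+\beta\varphi$ and by using $a''=(s+\Lambda)a$ with the commutator above:
\[
 \varphi''+\beta'\varphi+\beta\varphi'+\langle\varphi,a'\rangle\varphi
 =Ga''=(s+\lambda)\varphi-\langle\varphi',a\rangle\varphi+\beta\varphi' .
\]
Thus $\varphi''=(s+\lambda-2\beta')\varphi$. Now $\beta=-\operatorname{tr}GK'=F'/F=R$, and $R'=-w^2$ by \eqref{La}. Setting $\lambda=0$ gives the equation for $w$.
\end{proof}

\subsection{Large $s$}
For $y,r\geq0$, \eqref{airy} gives $0<\Ks(y,r)\leq\Ai(y)\int_r^\infty\Ai\leq C\Ai(y)\Ai(r)$ with an absolute constant $C$. Also $\|a\|^2=\rho(s)$, so $\|G\|\to1$ as $s\to\infty$. From \eqref{defs} we get, uniformly in $y=s+\lambda\geq0$,
\begin{equation}\label{born}
 \varphi(\lambda)=\Ai(y)\big(1+O(\rho(s))\big),\qquad
 L(\lambda,0)=\Ks(y,s)+O\big(\rho(s)\Ai(s)\Ai(y)\big).
\end{equation}
In particular $w\sim\Ai(s)$, so $w$ is the solution of \eqref{HM} and is positive. With the expansions of $\Ai$ and $\Ai'$ \cite[\S9.7]{DLMF}, the case $\lambda=0$ reads
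\begin{equation}\label{wR}
 w=\frac{e^{-\frac23s^{3/2}}}{2\sqrt\pi\,s^{1/4}}\big(1+O(s^{-3/2})\big),\qquad
 R=\frac{e^{-\frac43s^{3/2}}}{8\pi s}\big(1+O(s^{-3/2})\big).
\end{equation}

\section{Painlev\'e II evaluation of the joint distribution}\label{S:PII}

\subsection{Elimination at the endpoint}
In \eqref{schur} the point $\lambda=0$ has been eliminated from $L$, with pivot $R$. We do the same to $\varphi$. Set
\[
 n=\frac{w'}w,\qquad b=\frac{w^2}R,\qquad m=n+b,\qquad v=w^2+b',
\]
which depend on $s$ only, and
\[
 \eta(\lambda)=\frac{L(\lambda,0)}w,\qquad \psi(\lambda)=\varphi(\lambda)-b\,\eta(\lambda).
\]
Note that $\psi(0)=0$.

\begin{lemma}\label{L:elim}
We have $n'=w^2-1/b$ and
\begin{gather}
 \psi'=m\psi-\lambda\eta,\qquad \eta'=-\psi-m\eta,\qquad \lambda D\psi=\lambda v\eta-\psi,\label{lin}\\
 m'=s+2v-m^2,\qquad v'=2mv-2 .\label{mv}
\end{gather}
\end{lemma}

\begin{proof}
From $R'=-w^2$ we get $b'=b(n+m)=m^2-n^2$. Lemma~\ref{L:TW} at $\mu=0$ gives
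\begin{equation}\label{first}
 \eta'=-\varphi-n\eta,\qquad \lambda\eta=n\varphi-\varphi',\qquad D\varphi=w^2\eta .
\end{equation}
Substituting $\varphi=\psi+b\eta$ in the first two of these gives the first two equations of \eqref{lin}. Now apply $D$ to the middle equation of \eqref{first}, and use the other two:
\begin{equation}\label{key}
 \eta+\lambda D\eta=-n'\varphi+nw^2\eta-(w^2\eta)'=(w^2-n')\varphi .
\end{equation}
At $\lambda=0$ this says that $w^2-n'=R/w^2=1/b$. So \eqref{key} reads $b\lambda D\eta=\psi$. Since $D\psi=(w^2+b')\eta-bD\eta$, the third equation of \eqref{lin} follows. Lastly,
\begin{align*}
 m'+m^2&=n'+n^2+2b'=s+2w^2+2b'=s+2v,\\
 v'&=2nw^2+b'(n+m)+b(2n'+b')=2nw^2+2mb'+2bw^2-2=2mv-2.\qedhere
\end{align*}
\end{proof}

\subsection{The transcendent}
Equations \eqref{mv} and \eqref{lin} are the Hamilton equations and the Lax pair in different variables. To pass to the variables of \cite{WBF}, put
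\begin{equation}\label{scale}
 t=-2^{1/3}s,\qquad x=2^{1/3}\lambda,\qquad q(t)=-2^{-1/3}m(s),\qquad p(t)=2^{1/3}v(s),
\end{equation}
and let a dot denote $\partial_t$.

\begin{proposition}\label{P:trans}
The functions $q,p$ are smooth on $\R$, with $p>0$, and satisfy
\begin{equation}\label{ham}
 \dot q=p-q^2-\half t,\qquad \dot p=2qp+2 .
\end{equation}
In particular $\ddot q=2q^3+tq+\frac32$. The Hamiltonian $H=-\half(2q^2-p+t)p-2q$ obeys
\begin{equation}\label{sigma}
 -2^{1/3}H(t)=\frac{\dd}{\dd s}\log\pone(s),
\end{equation}
and this equals $\rho'(s)/\rho(s)+O(e^{-s})$ as $s\to\infty$.
\end{proposition}

\begin{proof}
The system \eqref{ham} is \eqref{mv} rescaled. Since $m^2-v-s=v-m'=w^2-n'=1/b$ and $v/b=R+n+m$, we have
\[
 -2^{1/3}H=v(m^2-v-s)-2m=R-b=(\log FR)' .
\]
By \eqref{born}, $R-b=-\Ai(s)^2/\rho(s)+O(e^{-s})$, and $\rho'=-\Ai^2$.

It remains to show that $v>0$. As $(R/w)'=-mR/w$, the second equation of \eqref{mv} says that $(vR^2/w^2)'=-2R^2/w^2$. For $s\to\infty$ we have $b\sim2\sqrt s$ and $n^2=s+w^2+1/b$, so $v=w^2+b(2n+b)=O(s)$ and $vR^2/w^2\to0$. Hence
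\begin{equation}\label{vint}
 v=\frac{2w^2}{R^2}\int_s^\infty\frac{R(r)^2}{w(r)^2}\,\dd r>0 .\qedhere
\end{equation}
\end{proof}

\begin{remark}
The evaluation \eqref{sigma} is due to Forrester and Witte \cite{FW01}. Since $v=-(\log\pone)''$, \eqref{vint} also recovers the log-concavity of the Tracy--Widom density. That was proved from Painlev\'e II by Deift for $s\geq0$ (see \cite{BLS}), and by Baslingker, Krishnapur and Madiman \cite{BKM} for all $s$.
\end{remark}

\subsection{Lax pair}
Put $k=vR/w>0$ and $g=q+2/p$. By \eqref{mv}, $k'/k=m-2/v$, that is, $\dot k/k=g$. Inserting \eqref{wR} in \eqref{vint} gives, as $s\to\infty$,
\begin{equation}\label{kas}
 v=s^{-1/2}\big(1+O(s^{-3/2})\big),\qquad k\sim\frac{1}{4\sqrt\pi}\,s^{-5/4}e^{-\frac23s^{3/2}} .
\end{equation}
Define
\begin{equation}\label{UV}
 U(x;t)=-2^{-2/3}\,\frac{\psi}{k},\qquad V(x;t)=\partial_tU(x;t).
\end{equation}

\begin{proposition}\label{P:lax}
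The functions $U,V$ are entire in $x$ and satisfy
\begin{align}
 \partial_x\begin{pmatrix}U\\V\end{pmatrix}
 &=\left\{\begin{pmatrix}-g&-1\\ g^2+\half(t-p-x)&g\end{pmatrix}
 +\frac1x\begin{pmatrix}1&p\\0&-1\end{pmatrix}\right\}\begin{pmatrix}U\\V\end{pmatrix},\label{laxx}\\
 \partial_t\begin{pmatrix}U\\V\end{pmatrix}
 &=\begin{pmatrix}0&1\\ \half x&-2g\end{pmatrix}\begin{pmatrix}U\\V\end{pmatrix}.\label{laxt}
\end{align}
For each $t$, they form the only solution of \eqref{laxx} that is analytic at $x=0$ with
\begin{equation}\label{origin}
 U=-\tfrac14x+O(x^2),\qquad V=O(x^2).
\end{equation}
\end{proposition}

\begin{proof}
Eliminating $\eta$ from \eqref{lin}, and using \eqref{mv}, gives $\psi''=(s+\lambda+2v)\psi$ and $\lambda D\psi=v(m\psi-\psi')-\psi$. In the variables \eqref{scale} these are
\[
 \ddot\psi=\big(p+\half(x-t)\big)\psi,\qquad x(\partial_x\psi+\dot\psi)=p(\dot\psi-g\psi)+\psi ,
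\]
while \eqref{ham} gives $\dot g+g^2=p-\half t$ and $\dot p=2gp-2$. Substitute $\psi=-2^{2/3}kU$. The first equation becomes \eqref{laxt}. The second becomes
\[
 \partial_xU=(1/x-g)U+(p/x-1)V,
\]
which is the first row of \eqref{laxx}. Its $t$-derivative is
\[
 \partial_xV=\big(\half(p-x)-\dot g\big)U+\big(g+(1+\dot p-2gp)/x\big)V,
\]
which is the second row.

Divide the last equation of \eqref{lin} by $\lambda$ and let $\lambda\to0$. As $\psi(0)=0$ for every $s$, we get $2\partial_\lambda\psi(0)=v\eta(0)=k$, and \eqref{origin} follows. The residue matrix in \eqref{laxx} has eigenvalues $\pm1$, so each Taylor coefficient of order at least $2$ is determined by the preceding ones.
\end{proof}

\subsection{The joint density}
By \eqref{E}, $(\log E)'(s)=-2^{4/3}g(-2^{1/3}s)$. As in \cite{WBF}, the factor $E$ is continued to $s\leq0$ by integrating this relation.

\begin{proposition}\label{P:main}
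Let $q,p$ and $U,V$ be as in Propositions~\ref{P:trans} and~\ref{P:lax}. The integral in \eqref{E} converges, $E=16\pi k^2$, and for all real $s$ and $\lambda$,
\[
 \ptwo(s+\lambda,s)=\frac1{4\pi}\,\pone(s)\,E(s)\,
 \big(U\partial_xV-V\partial_xU\big)(2^{1/3}\lambda;-2^{1/3}s).
\]
The density of the spacing between the two largest eigenvalues, at $\lambda>0$, is the integral of this expression over $s\in\R$.
\end{proposition}

\begin{proof}
In \eqref{Lb} substitute $\varphi'=n\varphi-\lambda\eta$ and then $\varphi=\psi+b\eta$. With \eqref{lin} this gives
\begin{align*}
 (\lambda-\mu)\big(L(\lambda,\mu)-b\,\eta(\lambda)\eta(\mu)\big)
 &=\lambda\eta(\lambda)\psi(\mu)-\mu\psi(\lambda)\eta(\mu)\\
 &=\psi(\lambda)\psi'(\mu)-\psi'(\lambda)\psi(\mu).
\end{align*}
Divide by $\lambda-\mu$ and let $\mu\to\lambda$. Since $b\eta^2=L(\lambda,0)^2/R$, equations \eqref{schur} and \eqref{UV} yield
\[
 \frac{\ptwo(s+\lambda,s)}{\pone(s)}=\psi'\partial_\lambda\psi-\psi\,\partial_\lambda\psi'
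 =4k^2\big(U\partial_xV-V\partial_xU\big).
\]
Finally, $2q+4/p=2\dot k/k$. If the integral in \eqref{E} is cut off at $2^{1/3}S$, the right side of \eqref{E} is therefore exactly
\[
 k(s)^2\,S^{-5/2}e^{-\frac43S^{3/2}}/k(S)^2 .
\]
By \eqref{kas} this tends to $16\pi k(s)^2$ as $S\to\infty$. The identity $E=16\pi k^2$ persists for $s\leq0$, as both sides have the same logarithmic derivative.
\end{proof}

\begin{remark}\label{R:order}
In \cite[Proposition 9]{WBF} our $s$ and $\lambda$ are called $t$ and $-x$, and the left side is written $\ptwo(t,t-x)$. It must be read with $t$ as the lower limit of integration in \eqref{minor}, in keeping with the hard edge formula from which it comes. For $\lambda>0$, the point $s$ is thus the second largest eigenvalue. For $\lambda<0$, \eqref{main} is the density for the largest eigenvalue to lie at $s$ and some other eigenvalue, not necessarily the second, to lie at $s+\lambda$.
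\end{remark}

\section{Boundary conditions at infinity}\label{S:bc}

The initial condition \eqref{origin} already specifies $U$ and $V$. We now show that it selects the solution that \cite{WBF} specifies at infinity.

\begin{proposition}\label{P:bc}
Let $\theta=(\sqrt t-\sqrt{t-x})/(\sqrt t+\sqrt{t-x})$. As $x\to\infty$ and $t-x\to\infty$,
\begin{align}
 U(-x;-t)&\sim\theta\,\frac{t^{5/4}}{(t-x)^{1/4}}
 \exp\Big(\tfrac{\sqrt2}3\big[t^{3/2}-(t-x)^{3/2}\big]\Big),\label{Uas}\\
 V(-x;-t)&\sim-\Big(\sqrt{\tfrac t2}-\sqrt{\tfrac{t-x}2}\,\Big)\,U(-x;-t).\label{Vas}
\end{align}
No other solution of \eqref{laxx}, \eqref{laxt} with negative spectral variable has this behaviour, even along the single curve $t-x=\sqrt t$.
\end{proposition}

\begin{proof}
The point $(-x;-t)$ corresponds to $s=2^{-1/3}t$ and $y=s+\lambda=2^{-1/3}(t-x)$, so $\theta=(\sqrt s-\sqrt y)/(\sqrt s+\sqrt y)$. We may assume that $y\geq1$ and $s\geq y+1$. Then $\theta\geq1/(8y)$.

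Let $\kappa=-\Ai'/\Ai$. By \eqref{airy}, $\Ks(y,s)/(\Ai(y)\Ai(s))$ is the mean of $\kappa'$ over $[y,s]$, and $\rho=\Ai^2\kappa'$. Since $b\eta=wL(\lambda,0)/R$, \eqref{born} gives
\[
 \frac{\varphi}{\Ai(y)}=1+O(e^{-s}),\qquad
 \frac{b\eta}{\Ai(y)}=\frac1{s-y}\int_y^s\frac{\kappa'(r)}{\kappa'(s)}\,\dd r+O(e^{-s}).
\]
The Airy expansions give $\kappa'(r)=\kappa(r)^2-r=\half r^{-1/2}\big(1-\half r^{-3/2}+O(r^{-3})\big)$. Moreover $y^{-3/2}-s^{-3/2}\leq6\theta y^{-3/2}$ and $y^{-3}\leq8\theta y^{-2}$. Hence the integrand is $\sqrt{s/r}\,\big(1+O(\theta y^{-3/2})\big)$. The mean of $\sqrt{s/r}$ over $[y,s]$ is $1+\theta$, and so
\begin{equation}\label{psias}
 b\eta=\Ai(y)\big(1+\theta+O(\theta y^{-3/2})\big),\qquad
 \psi=-\theta\Ai(y)\big(1+O(y^{-3/2})\big).
\end{equation}
With \eqref{kas} and \eqref{UV}, this proves \eqref{Uas}.

By \eqref{wR}, $b=2\sqrt s\,(1+O(s^{-3/2}))$, so \eqref{psias} also gives $\lambda\eta/\psi=(\sqrt s+\sqrt y)(1+O(y^{-3/2}))$. Using \eqref{lin} and \eqref{kas} we find
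\[
 -2^{1/3}\,\frac VU=\frac{\psi'}\psi-\frac{k'}k=\frac2v-\frac{\lambda\eta}\psi
 =\sqrt s-\sqrt y+O(\sqrt s\,y^{-3/2}).
\]
As $\sqrt s-\sqrt y\geq\theta\sqrt s\geq\sqrt s/(8y)$, this proves \eqref{Vas}.

Let $(\tilde U,\tilde V)$ be another solution. The matrices in \eqref{laxx} and \eqref{laxt} have traces $0$ and $-2\dot k/k$, so $k^2(U\tilde V-V\tilde U)$ is constant. If both solutions obey \eqref{Uas} and \eqref{Vas} along $t-x=\sqrt t$, this constant is $O(\sqrt s\,\Ai(y)^2)$ there, and hence is zero. The two solutions are then proportional, and \eqref{Uas} makes them equal.
\end{proof}

\begin{remark}\label{R:theta}
The boundary conditions in \cite[Proposition 10]{WBF} are \eqref{Uas} and \eqref{Vas} with $\theta$ replaced by $1$. They therefore hold precisely when $t-x=o(t)$, and in that range they determine our solution. No solution satisfies them throughout the region $x,\,t-x\to\infty$. They were inferred from the asymptotic independence of eigenvalues at $y$ and $s$, which needs the same restriction, because $\Ks(y,s)^2\sim(1-\theta^2)\rho(y)\rho(s)$.

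The local series of \cite[Lemma 2]{WBF} is normalised by $U=2x+O(x^2)$. By \eqref{origin}, multiplying it by $-1/8$ gives the solution that goes with the constant $1/(4\pi)$.
\end{remark}

\appendix
\section*{Appendix}

In the Appendix of \cite{WBF} the transcendent is generated from the solution $w$ of \eqref{HM}. One starts from the Gambier transform $q_0=-2^{-1/3}w'/w$, with $p_0=\dot q_0+q_0^2+\half t$, and applies twice the B\"acklund map
\[
 q_{j+1}=-q_j-\frac j{p_j},\qquad p_{j+1}=t-p_j+2q_{j+1}^2 .
\]
In our notation $q_0=-2^{-1/3}n$ and $p_0=2^{1/3}w^2$. By Lemma~\ref{L:elim},
\[
 q_1=2^{-1/3}n,\qquad p_1=2^{1/3}(n^2-s-w^2)=\frac{2^{1/3}}b,\qquad q_2=-2^{-1/3}(n+b)=q .
\]
Also $p_2=2^{1/3}(m^2-s-1/b)=2^{1/3}v=p$. So \eqref{scale} is the same transcendent.

\end{document}
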